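\documentclass[a4paper,10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb R}
\newcommand{\Ss}{\mathbb S}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\V}{\mathbf V}
\newcommand{\X}{\mathbf X}
\newcommand{\F}{\mathbf F}
\newcommand{\nn}{\mathbf n}
\newcommand{\qq}{\mathbf q}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\btau}{\boldsymbol\tau}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\tth}{\widetilde\theta}
\newcommand{\ve}{\varepsilon}
\newcommand{\fd}{\mathfrak d}
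\newcommand{\fg}{\mathfrak g}
\newcommand{\fG}{\mathfrak G}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ {\bf #1}}

\title{\bf Weak solutions for self-gravitating gases in time-dependent domains with prescribed boundary temperature and physical growth of the heat conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the 3-D Navier-Stokes-Fourier-Poisson system in a domain whose motion is given. The velocity satisfies the full-slip or the no-slip condition, and an arbitrary smooth positive temperature is prescribed on the boundary. Earlier existence results require a heat conductivity growing like $\theta^\alpha$ with $\alpha>6$. We construct global-in-time weak solutions for every $\alpha\ge2$, which includes the radiative law $\alpha=3$. If the entropy vanishes at zero temperature as fast as that of the ideal Fermi gas, every $\alpha>4/3$ is allowed. The main step is a bound for the {\em ballistic energy}, obtained by renormalizing a local average of the entropy in a boundary layer adapted to the solution.
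\end{abstract}

\section{Introduction and general setting}

\subsection{Problem statement}

A gaseous star is commonly modelled as a viscous compressible fluid which conducts heat, radiates, and moves in its own gravitational field \cite{DF}. At high temperatures heat is carried mainly by radiation, and the conductivity grows like the cube of the temperature. We construct weak solutions for this law, and for slower ones, when the fluid domain moves and its boundary temperature is given. The density $\rho$, velocity $\uu$, absolute temperature $\theta$ and gravitational potential $\Psi$ solve
\begin{align}
&\partial_t\rho+\Div(\rho\uu)=0,\label{e1}\\
&\partial_t(\rho\uu)+\Div(\rho\uu\otimes\uu)+\nabla p=\Div\Ss+\rho\nabla\Psi,\label{e2}\\
&\partial_t(\rho e)+\Div(\rho e\uu)+\Div\qq+p\Div\uu=\Ss:\nabla\uu,\label{e3}\\
&-\Delta\Psi=4\pi g(\rho-\rho_{\rm av}),\qquad \int_{\Omega_t}\Psi=0.\label{e4}
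\end{align}
Here $g>0$, and $\rho_{\rm av}(t)$ is the mean of $\rho$ over the fluid domain $\Omega_t$. The pressure $p$, internal energy $e$ and entropy $s$ are functions of $(\rho,\theta)$ obeying Gibbs' relation $\theta Ds=De+pD(1/\rho)$. The stress and the heat flux are
\[
\Ss=\mu(\theta)\Big(\nabla\uu+\nabla^\top\uu-\frac23\Div\uu\,\mathbb I\Big)+\eta(\theta)\Div\uu\,\mathbb I,\qquad \qq=-\kappa(\theta)\nabla\theta .
\]

\paragraph{The time-dependent domain.}
Let $\X$ be the flow of a given field $\V$, so that $\partial_t\X=\V(t,\X)$ and $\X(0,x)=x$. We put $\Omega_t=\X(t,\Omega_0)$, $\Gamma_t=\partial\Omega_t$ and $Q_T=\bigcup_{0<t<T}\{t\}\times\Omega_t$. The relative velocity is $\ww=\uu-\V$.

\paragraph{Boundary conditions.}
On $\Gamma_t$ we impose one of the conditions
\begin{equation}\label{bcu}
\ww\cdot\nn=0,\ \ [\Ss\nn]_{\tan}=0\quad\text{(full slip)},\qquad\qquad \ww=0\quad\text{(no slip)}.
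\end{equation}
A vector field is called {\em admissible} if it is tangent to $\Gamma_t$ in the first case, and if it vanishes on $\Gamma_t$ in the second. We also require
\begin{equation}\label{bct}
\theta=\theta_B,\qquad \partial_\nn\Psi=0\qquad\text{on }\Gamma_t,
\end{equation}
where $\theta_B$ is a smooth positive function on $[0,T]\times\R^3$. The Neumann problem for $\Psi$ is solvable only if the source has mean zero. For this reason \eqref{e4} contains $\rho_{\rm av}$, which is absent from \cite{BHN}. The Newtonian potential is discussed in Remark \ref{r3}.

\paragraph{Initial conditions.}
We prescribe $\rho_0$, $(\rho\uu)_0$ and $\theta_0$ on $\Omega_0$, with $(\rho\uu)_0=0$ where $\rho_0=0$, and
\begin{equation}\label{ic}
0\le\rho_0\in L^{5/3},\qquad M:=\int_{\Omega_0}\rho_0>0,\qquad \frac{|(\rho\uu)_0|^2}{\rho_0}\in L^1,\qquad 0<\theta_0\in L^4 .
\end{equation}

\subsection{Bibliographic comments and main goal}

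The theory of weak solutions for barotropic fluids is due to P.-L. Lions \cite{Lions} and to E. Feireisl, A. Novotn\'y and H. Petzeltov\'a \cite{FNP}. Thermally insulated fluids with radiation were treated by B. Ducomet and E. Feireisl \cite{DF} and in the monograph \cite{FN}, where $\kappa\simeq1+\theta^3$. Domains with prescribed motion were studied in \cite{FKNNS} for barotropic fluids and in \cite{KMNW} for insulated heat conducting ones.

When the boundary temperature is prescribed, the heat flux through the boundary is unknown. N. Chaudhuri and E. Feireisl \cite{CF} dealt with this by means of the ballistic energy; see also \cite{FN2}. For a general boundary temperature their existence theorem needs $\kappa\simeq1+\theta^\alpha$ with $\alpha>6$. The same restriction appears in the study of long-time behaviour \cite{FK}. It is also imposed by K. Bhandari, B. Huang and \v S. Ne\v casov\'a \cite{BHN}, who consider self-gravitating flows in moving domains and whose setting we follow. Smaller exponents are allowed for steady flows without radiation, see for instance \cite{GP}. We know of no improvement of $\alpha>6$ for the evolutionary problem, even in a fixed domain.

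The restriction has a single source. The ballistic energy balance contains the term $\int\theta^3\uu\cdot\nabla\tth$, where $\tth$ extends $\theta_B$. Young's inequality turns it into $\int\theta^6$, while the dissipation controls only $\int\theta^\alpha$. Our goal is to bound this term in a different way. Where a local average of the entropy is large, we cancel the term by means of the entropy inequality. The region that remains is a thin boundary layer in which the averaged entropy is at most a multiple of $1/\dist(x,\Gamma_t)$. The errors are controlled by a weighted bound for the pressure, which comes from the momentum equation.

Several classical ideas enter. The logarithmic cut-off is that of E. Hopf \cite{Hopf}, and an adjustable boundary layer is the basis of the background method \cite{DC}. The commutator estimate is modelled on DiPerna and Lions \cite{DL}. Test fields built from the distance to the boundary were used for pressure estimates in \cite{Ku,FSW}. The sign of the inertial term is exploited in \cite{FSW} and, with other test fields, in \cite{HPZ}. The approximation scheme and the compactness arguments are adapted from \cite{FN,CF}.

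\subsection{Hypotheses}\label{s-hyp}

\noindent$\bullet$ {\bf Transport coefficients.} The functions $\mu,\eta,\kappa\in C^1[0,\infty)$ satisfy
\begin{equation}\label{hk}
\mu(\theta)\simeq1+\theta,\qquad \underline\eta(1+\theta)\le\eta(\theta)\le\ov\eta(1+\theta),\qquad \kappa(\theta)\simeq1+\theta^\alpha,
\end{equation}
where $\simeq$ denotes two-sided bounds with positive constants. For full slip we take $\underline\eta>0$, as in \cite{BHN}. For no slip, $\underline\eta=0$ is allowed.

\step{Equation of state.} We keep the assumptions of \cite{BHN}. With $a>0$,
\[
p=p_M+\frac a3\theta^4,\qquad e=e_M+\frac{a\theta^4}{\rho},\qquad s=s_M+\frac{4a\theta^3}{3\rho},
\]
where $p_M,e_M,s_M\in C^1((0,\infty)^2)$ and
\[
\partial_\rho p_M>0,\qquad 0<\partial_\theta e_M\le C,\qquad |\rho\,\partial_\rho e_M|\le Ce_M .
\]
Put $Z=\rho/\theta^{3/2}$. There are constants $0<\underline Z<\ov Z$ such that $p_M=\theta^{5/2}P(Z)$ for $Z\le\underline Z$ and for $Z>\ov Z$. Here $P\in C^1[0,\infty)$, $P(0)=0$, $P'(0)>0$, and $P(Z)/Z^{5/3}\to p_\infty>0$ as $Z\to\infty$. For $Z>\ov Z$ we have $p_M=\frac23\rho e_M$ and $s_M=\mathcal S(Z)$, and the Third law $\mathcal S(\infty)=0$ holds.

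\step{Growth of the conductivity.} We assume one of the following, and define $\lambda$ accordingly.
\begin{itemize}
\item[(H1)] $\alpha\ge2$. In this case $\lambda=1$.
\item[(H2)] $\alpha>4/3$ and $\mathcal S(Z)\le CZ^{-2/3}$ for $Z>\ov Z$. In this case $\lambda=1/2$.
\end{itemize}
The decay in (H2) is that of the ideal Fermi gas, whose entropy is asymptotically linear in $\theta$ near zero.

\step{Consequences.} We shall use
\begin{gather}
0\le p_M\le C(\rho^{5/3}+\rho\theta),\qquad 1+p\simeq1+\rho e\simeq1+\rho^{5/3}+\theta^4,\qquad |\partial_\theta p_M|\le C\rho,\label{c1}\\
0\le s_M\le C\big(1+\log^+(1/Z)\big),\qquad 0\le\rho s\le C(1+\rho^\lambda+\theta^3),\label{c2}\\
p_M=\tfrac35p_\infty\rho^{5/3}+p_m-p_b,\qquad p_m\text{ nondecreasing in }\rho,\qquad 0\le p_b\le C\theta^{5/2}.\label{c3}
\end{gather}
To see this, integrate $\partial_\theta e_M$ and $\partial_\theta s_M=\partial_\theta e_M/\theta$ from the region $Z>\ov Z$. This gives $0\le e_M-\frac32p_\infty\rho^{2/3}\le C\theta$ and the bounds for $s_M$. Under (H2), $\rho s_M\le C(\rho^{1/3}\theta+\theta^{3/2})$. The bounds for $p_M$ follow from its monotonicity in $\rho$ and its form in the two outer regions. Next, $\partial_\theta p_M=\frac23\rho\,\partial_\theta e_M$ for $Z>\ov Z$, and $\theta\partial_\theta p_M=p_M-\rho^2\partial_\rho e_M$ everywhere; hence $|\partial_\theta p_M|\le C\rho$. For large $Z$ this reads $|\frac53P-ZP'|\le CZ$, so $\partial_\rho p_M\ge p_\infty\rho^{2/3}$ when $Z$ exceeds some $Z_1$. Thus \eqref{c3} holds with $p_b=\frac35p_\infty\min\{\rho,Z_1\theta^{3/2}\}^{5/3}$. The functions $p$, $\rho e$ and $\rho s$ extend continuously to $\rho=0$.

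\section{Weak formulations}\label{s-weak}

All test functions below belong to $C^1(\ov{Q_T})$ and vanish at $t=T$.

\medskip\noindent{\bf I. Continuity equation.} For all $\varphi$, all bounded $b\in C[0,\infty)$ with $b(0)=0$, and $B(\rho)=B(1)+\int_1^\rho b(z)z^{-2}dz$,
\begin{equation}\label{w1}
\int_{Q_T}\rho B(\rho)(\partial_t\varphi+\uu\cdot\nabla\varphi)-b(\rho)\Div\uu\,\varphi=-\int_{\Omega_0}\rho_0B(\rho_0)\varphi(0).
\end{equation}

\noindent{\bf II. Momentum equation.} For all admissible $\bphi$,
\begin{equation}\label{w2}
\int_{Q_T}\rho\uu\cdot\partial_t\bphi+(\rho\uu\otimes\uu+p\mathbb I-\Ss):\nabla\bphi+\rho\nabla\Psi\cdot\bphi=-\int_{\Omega_0}(\rho\uu)_0\cdot\bphi(0).
\end{equation}

\noindent{\bf III. Entropy inequality.} Let $\sigma=\theta^{-1}\Ss:\nabla\uu+\kappa\,\theta^{-2}|\nabla\theta|^2$. For all $\varphi\ge0$ vanishing on the lateral boundary,
\begin{equation}\label{w3}
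\int_{Q_T}\rho s(\partial_t\varphi+\uu\cdot\nabla\varphi)+\frac\qq\theta\cdot\nabla\varphi+\sigma\varphi\le-\int_{\Omega_0}\rho_0s(\rho_0,\theta_0)\varphi(0).
\end{equation}

\noindent{\bf IV. Poisson equation.} For a.a. $t$, $\Psi(t)\in W^{1,2}(\Omega_t)$ is the variational solution of \eqref{e4} with the Neumann condition. We write $\rho\nabla\Psi=\Div\mathbb G$, where
\[
\mathbb G=\Big(\rho_{\rm av}\Psi+\frac{|\nabla\Psi|^2}{8\pi g}\Big)\mathbb I-\frac{\nabla\Psi\otimes\nabla\Psi}{4\pi g}.
\]

\noindent{\bf V. Ballistic energy inequality.} Let $\tth\in C^1(\ov{Q_T})$ be positive and equal to $\theta_B$ on the lateral boundary. Put
\begin{align*}
\mathcal B_{\tth}&=\int_{\Omega_t}\frac12\rho|\ww|^2+\rho e-\tth\rho s-\frac{|\nabla\Psi|^2}{8\pi g},\\
\mathcal W&=\int_{\Omega_t}(\Ss-p\mathbb I+\mathbb G):\nabla\V-\rho\ww\cdot(\partial_t\V+\uu\cdot\nabla\V),\\
\mathcal F_{\tth}&=-\int_{\Omega_t}\rho s(\partial_t\tth+\uu\cdot\nabla\tth)+\frac\qq\theta\cdot\nabla\tth .
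\end{align*}
For a smooth solution, test \eqref{e1} with $\Psi$ and \eqref{e4} with $\partial_t\Psi+\V\cdot\nabla\Psi$. This gives
\[
\int_{\Omega_t}\rho\ww\cdot\nabla\Psi=\frac d{dt}\int_{\Omega_t}\frac{|\nabla\Psi|^2}{8\pi g}+\int_{\Omega_t}\mathbb G:\nabla\V .
\]
Now test \eqref{e2} with $\ww$, add the integral of \eqref{e3}, and subtract the entropy balance tested with $\tth$. The boundary heat fluxes cancel, and $\mathcal B_{\tth}'+\int\tth\sigma=\mathcal W+\mathcal F_{\tth}$. Accordingly we require, for all such $\tth$ and all $0\le\psi\in C_c^1[0,T)$,
\begin{equation}\label{w4}
-\int_0^T\psi'\mathcal B_{\tth}+\int_{Q_T}\psi\,\tth\sigma\le\psi(0)\mathcal B_{\tth}(0)+\int_0^T\psi\,(\mathcal W+\mathcal F_{\tth}),
\end{equation}
where $\mathcal B_{\tth}(0)$ is computed from the initial data.

\begin{defi}\label{def}
A triple $(\rho,\uu,\theta)$, with potential $\Psi$ as in IV, is a weak solution of \eqref{e1}--\eqref{ic} if:
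\begin{itemize}
\item $\rho\ge0$ and $\theta>0$ a.e., and $\rho^{5/3},\ \rho|\uu|^2,\ \theta^4\in L^\infty(0,T;L^1(\Omega_t))$;
\item $\uu\in L^2(0,T;W^{1,2}(\Omega_t))$, and $\uu-\V$ is admissible in the sense of traces;
\item $\log\theta-\log\theta_B$ and $\theta^{\alpha/2}-\theta_B^{\alpha/2}$ belong to $L^2(0,T;W_0^{1,2}(\Omega_t))$;
\item \eqref{w1}--\eqref{w4} hold.
\end{itemize}
\end{defi}

\section{Main result}

\begin{theorem}\label{main}
Let $\Omega_0\subset\R^3$ be a bounded domain of class $C^{2+\nu}$, $0<\nu<1$, and let $T>0$ and $\V\in C^1([0,T];C_c^3(\R^3;\R^3))$. Assume the hypotheses of Section \ref{s-hyp}, with either {\rm(H1)} or {\rm(H2)}. Then, for either condition in \eqref{bcu}, every smooth $\theta_B>0$ and all data satisfying \eqref{ic}, the system \eqref{e1}--\eqref{e4} has a weak solution on $(0,T)$ in the sense of Definition \ref{def}.
\end{theorem}

\begin{remark}\rm
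Case (H1) replaces the condition $\alpha>6$ of \cite{BHN} by $\alpha\ge2$, with no further assumption on the equation of state. This is the whole range in which the entropy production controls $\nabla\theta$ in $L^2$, as the notions of solution in \cite{BHN,CF} demand. We also drop the assumption of \cite{BHN} that $\Div\V=0$ near $\Gamma_t$. Axisymmetric domains, such as balls, are allowed with full slip.
\end{remark}

\begin{remark}\rm
The energy and the entropy production bound $\theta$ in $L^{\alpha+8/3}(Q_T)$. Thus $\alpha>4/3$ is exactly the range in which this bound makes the radiation pressure equi-integrable, and (H2) covers all of it. We do not know whether the decay of $\mathcal S$ can be dispensed with when $4/3<\alpha<2$, and we prove nothing for $\alpha\le4/3$.
\end{remark}

\begin{remark}\label{r3}\rm
The proof is the same for the Newtonian potential $\Psi=g|x|^{-1}*\rho$: put $\rho_{\rm av}=0$ and integrate $|\nabla\Psi|^2$ and $\mathbb G:\nabla\V$ over $\R^3$. One may also replace $\nabla\Psi$ by a given bounded force. With $\V=0$, this covers thermal convection in a fixed container with the physical exponent $\alpha=3$.
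\end{remark}

\section{Approximate problem}

Throughout, $C$ and $c$ are positive constants depending only on the data and $T$. Any other dependence is shown by a subscript.

\subsection{Modification of the coefficients and initial data}

Let $\beta=\alpha+18$ and $0<\delta<1$. We put
\[
p_\delta=p+\delta(\rho+\rho^\beta),\qquad \kappa_\delta=\kappa+\delta\theta^\beta,\qquad \Pi_\delta(\rho)=\delta\Big(\rho\log\rho+\frac{\rho^\beta}{\beta-1}\Big).
\]
Choose smooth data with the following properties. The density $\rho_{0,\delta}$ is positive, has mass $M$, and is constant near $\Gamma_0$. The temperature $\theta_{0,\delta}$ is positive and equals $\theta_B(0)$ near $\Gamma_0$. The field $\ww_{0,\delta}=\uu_{0,\delta}-\V(0)$ has compact support in $\Omega_0$. As $\delta\to0$,
\[
\rho_{0,\delta}\to\rho_0\text{ in }L^{5/3},\quad \delta\rho_{0,\delta}^\beta\to0\text{ in }L^1,\quad \theta_{0,\delta}\to\theta_0\text{ in }L^4,\quad \sqrt{\rho_{0,\delta}}\,\uu_{0,\delta}\to\frac{(\rho\uu)_0}{\sqrt{\rho_0}}\text{ in }L^2 .
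\]

The {\em $\delta$-problem} is obtained from Section \ref{s-weak} by using these data, replacing $p,\kappa$ by $p_\delta,\kappa_\delta$ (also in $\qq$, $\sigma$, $\mathcal W$ and $\mathcal F_{\tth}$), and adding the force $-\delta\ww$. In \eqref{w4} we add $\int\Pi_\delta(\rho)$ to $\mathcal B_{\tth}$, and $\delta|\ww|^2$ to $\tth\sigma$. We define
\begin{gather*}
E(t)=1+\int_{\Omega_t}\rho|\uu|^2+\rho^{5/3}+\theta^4+\delta\rho^\beta,\qquad D(t)=\int_{\Omega_t}\sigma+\delta|\ww|^2,\\
K(\tau)=\esssup_{(0,\tau)}E+\int_0^\tau D .
\end{gather*}
A weak solution of the $\delta$-problem is required to have $K(T)<\infty$.

We record some elementary bounds. Conservation of mass and interpolation give $\|\rho\|_{6/5}^2\le CE^{1/2}$ and $\|\rho\|_{3/2}^2\le CE$. Together with \eqref{hk}, \eqref{c2} and elliptic estimates, this yields
\begin{equation}\label{el1}
|\Ss|\le C(1+\theta)\sigma^{1/2},\qquad \|\rho s\|_1\le CE^{3/4},\qquad \|\Psi\|_{W^{1,2}}^2\le CE^{1/2},\qquad \|\rho\nabla\Psi\|_1\le CE .
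\end{equation}
Hence, for fixed $\tth$ and every $\epsilon>0$,
\begin{equation}\label{el2}
cE-C\le\mathcal B_{\tth}\le CE,\qquad |\mathcal W|\le\epsilon D+C_\epsilon E .
\end{equation}

\subsection{Construction of approximate solutions}\label{s-gal}

The proof of Theorem \ref{main} has three parts.
\begin{enumerate}
\item We solve the $\delta$-problem directly in the moving domain. Since $\beta>6$, the estimates of \cite{CF} suffice here.
\item We prove that every weak solution of the $\delta$-problem obeys a bound independent of $\delta$. This is the new part, and it occupies Section \ref{s-unif}.
\item We let $\delta\to0$.
\end{enumerate}

\begin{theorem}\label{t-delta}
For every $0<\delta<1$ the $\delta$-problem has a weak solution.
\end{theorem}

Here we construct Galerkin approximations with artificial diffusion $\ve$. The limits $n\to\infty$ and $\ve\to0$, which complete the proof, are taken in Section \ref{s-lim}.

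Choose linearly independent admissible fields $\mathbf b_i^0\in C^{1+\nu}(\ov{\Omega_0})$ whose span contains $\ww_{0,\delta}$ and is dense among the admissible fields of $W^{1,q}(\Omega_0)$ for every $q<\infty$. The fields defined by $\mathbf b_i(t,\X)=(\nabla\X)\mathbf b_i^0$ are admissible on $\Omega_t$. For large $n$ we seek $\ww=\sum_{i\le n}c_i(t)\mathbf b_i$, $\rho$ and $\theta$ taking the above initial values, with $\Psi$ given by \eqref{e4}, and
\begin{gather}
\partial_t\rho+\Div(\rho\uu)=\ve\Delta\rho,\qquad \partial_\nn\rho=0\text{ on }\Gamma_t,\label{g1}\\
\int_{\Omega_t}\big[\partial_t(\rho\uu)+\Div(\rho\uu\otimes\uu)+\ve(\nabla\rho\cdot\nabla)\uu+\delta\ww-\rho\nabla\Psi\big]\cdot\mathbf b_i+(\Ss-p_\delta\mathbb I):\nabla\mathbf b_i=0,\quad i\le n,\label{g2}\\
\partial_t(\rho s)+\Div\Big(\rho s\uu-\ve s_M\nabla\rho+\frac\qq\theta\Big)=\sigma,\qquad\theta=\theta_B\text{ on }\Gamma_t.\label{g3}
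\end{gather}
With $c_V=\rho\,\partial_\theta e>0$, equation \eqref{g3} is equivalent to
\begin{equation}\label{g4}
c_V(\partial_t\theta+\uu\cdot\nabla\theta)-\ve\,\partial_\theta e_M\nabla\rho\cdot\nabla\theta+\Div\qq=\Ss:\nabla\uu-\theta\,\partial_\theta p\Div\uu+\ve\theta\,\partial_\theta p_M\Delta\log\rho .
\end{equation}

\step{Local solutions.} We pull the equations back to $\Omega_0$ by $\X$ and use linear parabolic theory \cite{Lie}. Let Lipschitz coefficients $c_i$ and a positive H\"older continuous function $\vartheta$ be given. Then \eqref{g1} has a positive solution in the parabolic class $C^{2+\nu}$. Written for $\Theta=\int_0^\theta\kappa_\delta$, with coefficients and right-hand side frozen at $\vartheta$, equation \eqref{g4} is linear and has continuous coefficients. It has a solution in $W_q^{2,1}$ for every $q<\infty$. Finally, \eqref{g2} is a system of ordinary differential equations with a positive definite mass matrix, and it provides new $c_i$. On a short time interval the resulting map is continuous and compact, and it preserves a closed convex set of pairs $(c_i,\vartheta)$ close to the initial values. Schauder's theorem gives a local solution.

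\step{Bounds for fixed $\delta$.} The computation in Section \ref{s-weak} now gives
\begin{equation}\label{gb}
\mathcal B_{\tth}'+\int_{\Omega_t}\tth\sigma+\delta|\ww|^2+\ve\Big(\Pi_\delta''+\frac{\partial_\rho p_M}\rho\Big)|\nabla\rho|^2=\mathcal W+\mathcal F_{\tth}+\ve\int_{\Omega_t}\nabla\rho\cdot\mathbf R,
\end{equation}
where $\mathbf R=\sum_iV_i\nabla w_i+\nabla\Psi-\rho^{-1}\partial_\theta p_M\nabla\theta+s_M\nabla\tth$. The inequalities of Korn and Poincar\'e give
\[
\|\uu\|_{W^{1,2}}^2+\|\theta\|_{W^{1,2}}^2+\|\theta\|_\beta^\beta\le C_\delta(1+D).
\]
Moreover $\Pi_\delta''\ge\delta\max\{1,1/\rho\}$ and $s_M\le C(1+\theta+\rho^{-1/2})$. Therefore
\begin{equation}\label{gR}
\ve\int|\nabla\rho\cdot\mathbf R|\le\frac\ve2\int\Pi_\delta''|\nabla\rho|^2+\ve\,C_{\delta,\tth}(D+E).
\end{equation}
As in \cite{CF}, let $\tth$ be the harmonic extension of $\theta_B|_{\Gamma_t}$, which lies in $C^1(\ov{Q_T})$. Then $\int\theta^{-1}\qq\cdot\nabla\tth$ is a boundary integral of the data, and
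\[
\int\rho s(1+|\uu|)\le C_\delta\big(E^{1/\beta}+(1+D)^{3/\beta}\big)(1+D)^{1/2}\le\epsilon D+C_{\delta,\epsilon}E .
\]
By \eqref{el2} and Gr\"onwall's lemma, for $\ve\le\ve_0(\delta)$,
\begin{equation}\label{gK}
K(T)+\ve\int_{Q_T}\Pi_\delta''(\rho)|\nabla\rho|^2\le C_\delta .
\end{equation}

\step{Continuation.} The bound \eqref{gK} was derived on the interval of existence. Since the Galerkin space has finite dimension, it bounds $\int\|\uu\|_{C^1}dt$. In turn this bounds $\rho$ and $1/\rho$, the $c_i$, $\nabla\rho$, the $c_i'$, and the $C^{2+\nu}$ norm of $\rho$. For $\rho$ in a compact subset of $(0,\infty)$ we have $|\partial_\theta p|+|\partial_\theta p_M|\le Cc_V$. Indeed, $\partial_\theta p_M=\frac23\rho\,\partial_\theta e_M$ for small $\theta$, and $c_V\ge4a\theta^3$. So the right-hand side of \eqref{g4} is at least $-C\theta c_V$, and it is at most $C\theta c_V$ when $\theta\ge1$, with $C$ depending on $n,\ve,\delta$. The maximum principle bounds $\theta$ and $1/\theta$. The Krylov-Safonov and $W_q^{2,1}$ estimates then bound $\Theta$. Hence the solution exists on $[0,T]$.

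\subsection{Uniform bounds}\label{s-unif}

\begin{proposition}\label{p-main}
Every weak solution of the $\delta$-problem satisfies $K(T)\le C$, with $C$ independent of $\delta$.
\end{proposition}

Take $\tth=\theta_B$ in \eqref{w4}. By \eqref{el2}, for a.a. $\tau$,
\begin{equation}\label{start}
E(\tau)+\int_0^\tau D\le C+C\int_0^\tau E+C\Big[\int_0^\tau\mathcal F_{\theta_B}\Big]^+ .
\end{equation}
We shall prove that, for every $\tau$ and every $\epsilon\in(0,1)$,
\begin{equation}\label{goal}
\int_0^\tau\mathcal F_{\theta_B}\le C\epsilon K(\tau)+C_\epsilon .
\end{equation}
For small $\epsilon$, \eqref{start} and \eqref{goal} give $K(\tau)\le C+C\int_0^\tau K$, and the proposition follows from Gr\"onwall's lemma.

Fix $\tau$, and write
\[
K=K(\tau)\ge1,\qquad h=1/K .
\]
Double integrals $\iint$ are taken over space and over $0<t<\tau$. Let $d\in C^2(\ov{\Omega_0})$ be positive in $\Omega_0$ and equal to $\dist(\cdot,\Gamma_0)$ near $\Gamma_0$. We transport it by $\X$ and keep the letter $d$. Put
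\[
\theta_*=\max_{\ov{Q_T}}\theta_B,\qquad H=\int_{\theta_*}^{\max\{\theta,\theta_*\}}\frac{\sqrt{\kappa_\delta(z)}}z\,dz,\qquad \fd=\sigma+\frac{H^2}{d^2}.
\]
The function $H$ has zero trace and $|\nabla H|^2\le\sigma$. On $\{\theta\ge2\theta_*\}$ we have $\theta^\alpha\le C\kappa_\delta(\theta)\le CH^2$, uniformly in $\delta$. Hardy's inequality and $|\qq|/\theta\le(\kappa_\delta\sigma)^{1/2}$ give
\begin{equation}\label{hardy}
\iint\fd\le CK,\qquad \frac{|\qq|}\theta\le C(d\,\fd+\fd^{1/2}).
\end{equation}

\step{Step 1. The pressure near the boundary.}

\begin{lemma}\label{l-p}
Let $\omega(d)=d^{-1/3}(1+d/h)^{-1}$. Then $\iint(1+p_\delta)\,\omega(d)\le CK^{10/21}$.
\end{lemma}

\begin{proof}
Let $\omega_j=\min\{\omega,j\}$, $\Phi_j(d)=\int_0^d\omega_j$ and $\mathcal P=\iint(1+p_\delta)\omega_j(d)<\infty$. We have
\[
\Phi_j\le Ch^{2/3},\qquad\int\omega_j(d)\,dx\le Ch^{2/3},\qquad\int\omega_j(d)^2dx\le Ch^{1/3}.
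\]
Test the momentum equation on $(0,\tau)$ with $\Phi_j(d)\nabla d$, which is of class $C^1$ and vanishes on $\Gamma_t$. By \eqref{el1}, the terms in which $\Phi_j$ is not differentiated contribute at most $Ch^{2/3}K$. Thus
\[
\iint\omega_j\Big[p_\delta|\nabla d|^2+\rho(\uu\cdot\nabla d)(\partial_td+\uu\cdot\nabla d)\Big]\le CK^{1/3}+C\iint|\Ss|\,\omega_j .
\]
The inertial term in the bracket is at least $-\frac14\rho|\partial_td|^2\ge-C\rho$, and $\rho\le\epsilon p+C_\epsilon$ for every $\epsilon>0$. Near the boundary $|\nabla d|\ge c$, and elsewhere $\omega_j\le Ch$. Hence
\[
\mathcal P\le CK^{1/3}+CK^{1/2}\Big(\iint(1+\theta)^2\omega_j^2\Big)^{1/2}.
\]
Since $\alpha\ge4/3$, on $\{\theta\ge2\theta_*\}$ we have
\[
\theta^2\omega_j^2=(\theta^4\omega_j)^{1/4}(\theta^{4/3}d^{-2})^{3/4}\,\omega_j^{7/4}d^{3/2}\le Ch^{11/12}(p\,\omega_j)^{1/4}\fd^{3/4}.
\]
So $\iint(1+\theta)^2\omega_j^2\le CK^{-1/3}+CK^{-1/6}\mathcal P^{1/4}$. Therefore $\mathcal P\le CK^{1/3}+CK^{5/12}\mathcal P^{1/8}$, which gives $\mathcal P\le CK^{10/21}$. Let $j\to\infty$.
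\end{proof}

\step{Step 2. Reduction to the fixed domain.} From now on we work in $\Omega=\Omega_0$. The letters $\rho,\theta,p,H,\fd$ denote the compositions with $\X$. With $J=\det\nabla\X$, put
\begin{gather*}
S=J\,(\rho s)\circ\X,\qquad \vv=(\nabla\X)^{-1}\ww\circ\X,\qquad \F=J(\nabla\X)^{-1}\frac\qq\theta\circ\X,\\
m=1+\theta_*-\theta_B\circ\X\ge1,\qquad W=mS,\qquad \mathcal Q=S\partial_tm+(S\vv+\F)\cdot\nabla m .
\end{gather*}
Then $\vv\cdot\nn=0$ on $\partial\Omega$ and $\int_0^\tau\mathcal F_{\theta_B}=\iint\mathcal Q$. The entropy inequality gives
\begin{equation}\label{ent}
\partial_tW+\Div(W\vv+m\F)\ge\mathcal Q\quad\text{in }\mathcal D'((0,T)\times\Omega).
\end{equation}
As $\beta\ge18$, we have $S\in L^6((0,T)\times\Omega)$. This will be used only to justify the computations.

There is a function $\fg=\fg_0+\Lambda(t)$, with $\fg_0\ge0$ and $\Lambda\ge1$, such that a.e.
\begin{gather}
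|\vv|+|\nabla\vv|+\frac{|\vv\cdot\nabla d|}d\le\fg,\qquad |\vv(x)-\vv(y)|\le|x-y|\big(\fg(x)+\fg(y)\big),\label{fg1}\\
\iint\fg_0^2\le CK,\qquad\int_0^\tau\Lambda^2\le CK^{2.51}.\label{fg2}
\end{gather}
Indeed, $\|\nabla\uu+\nabla^\top\uu\|_2^2\le CD$ in the slip case. By Lemma \ref{l-korn}, $\vv=\vv_1+\vv_2$ with $\|\vv_1\|_{W^{1,2}}^2\le CD$ and $\|\vv_2\|_{C^1}^2\le CE^{1.51}(D+E)$. In the no-slip case Korn's inequality in $W_0^{1,2}$ allows $\vv_2=0$ and gives $\|\vv_1\|_{W^{1,2}}^2\le C(1+D)$. Take $\Lambda=C(1+\|\vv_2\|_{C^1})$. Let $\fg_0$ be a multiple of the sum of three functions: $|\vv_1|$; the maximal function of the gradient of an extension of $\vv_1$; and, near $\partial\Omega$, the mean of $|\nabla\vv_1|$ over the normal segment joining the point to $\partial\Omega$. Then \eqref{fg1} follows from $\vv\cdot\nn=0$ and the pointwise Sobolev inequality \cite{Haj}. The maximal theorem and Hardy's inequality give \eqref{fg2}.

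\step{Step 3. Local averages.} For $x,y\in\Omega$ define
\[
R^2=d(x)^2+d(y)^2+|x-y|^2,\qquad r=r(x,y)=\frac{d(x)d(y)}{R^2}\le\frac12 .
\]
The function $r$ is symmetric, and
\begin{equation}\label{r1}
\frac R{d(x)},\ \frac R{d(y)}\le\frac1r,\qquad|\nabla_yr|\le\frac{Cr}{d(y)},\qquad\int_\Omega r^\ell\,dx\simeq d(y)^3\quad\text{for each }\ell\ge4 .
\end{equation}
Moreover $R(x,y')\le R(x,y)+R(y,y')\le2R(x,y)R(y,y')/d(y)$, so that
\begin{equation}\label{r2}
r(x,y')\ge\tfrac14r(x,y)\,r(y,y')\ge r(x,y)^3\,r(y,y').
\end{equation}
We use the kernel
\[
k(x,y)=\frac{d(x)^{-3}r^{60}}{N(y)},\qquad N(y)=\int_\Omega d(x)^{-3}r^{60}dx,\qquad f_*(x)=\int_\Omega k(x,y)f(y)\,dy .
\]
By \eqref{r1}, $N\simeq1$, $|\nabla N|\le C/d$ and $|\nabla_yk|\le Ck/d(y)$. By construction,
\begin{equation}\label{k1}
\int_\Omega k(x,y)\,dx=1,\qquad\int_\Omega f_*=\int_\Omega f .
\end{equation}
Let $\|\cdot\|_{q,x}$ be the $L^q$ norm for the measure $d(x)^{-3}r^{60}dy$, whose total mass is $\simeq1$. We also need the wider average
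\[
\av f(x)=d(x)^{-3}\int_\Omega r^9|f(y)|\,dy .
\]
By \eqref{r1}, $d(x)^{-3}\le r^{-3}d(y)^{-3}$ and $\omega(d(x))\le r^{-2}\omega(d(y))$. Hence
\begin{equation}\label{schur}
\int\av f\le C\int|f|,\qquad\int\omega(d)\av f\le C\int\omega(d)|f| .
\end{equation}
Sobolev's inequality applied to $r^{10}f$ gives
\begin{equation}\label{sob}
\|f\|_{6,x}^2\le\frac C{d(x)}\int_\Omega r^{20}\Big(|\nabla f|^2+\frac{|f|^2}{d^2}\Big)dy .
\end{equation}
In particular $\|H\|_{6,x}^2\le Cd(x)^2\av\fd(x)$.

Now let $L=e^{1/\epsilon}$, and define
\[
z=d^\lambda W_*+\frac dh,\qquad A=\{z\ge1\},\qquad\gamma(z)=\min\{1,\epsilon\log^+z\},\qquad\chi=1-\gamma(z).
\]
Thus $\gamma(z)=0$ outside $A$, while $\chi=0$ outside $\{z\le L\}\subset\{d\le Lh\}$. The set $A$ does not depend on $\epsilon$. By \eqref{r1} and \eqref{r2}, $z(x)\ge r(x,y)^{184}z(y)$. Exchanging $x$ and $y$, we obtain
\begin{equation}\label{slow}
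|\gamma(z(x))-\gamma(z(y))|\le\frac{C\epsilon}{r(x,y)}\big(\mathbf 1_A(x)+\mathbf 1_A(y)\big).
\end{equation}

\step{Step 4. The size of the entropy.} Put
\[
Y(x)=\min\Big\{1,\frac L{d^\lambda W_*}\Big\}\,\|S\|_{6/5,x}.
\]
Then $Y=\|S\|_{6/5,x}$ where $\chi\ne0$, and $\min\{W_*,Ld^{-\lambda}\}\le CY$ everywhere.

\begin{lemma}\label{l-s}
We have
\[
\iint_{\{d\le Lh\}}Y^2\le C_\epsilon K^{10/21},\qquad\iint_Ad^{-2}\le CK .
\]
\end{lemma}

\begin{proof}
Assume (H1). Then $\theta\le C(1+H)$. By \eqref{c2}, $S=S_0+S_1+S_2$ with $0\le S_0\le C$, $0\le S_1\le C\rho$ and $0\le S_2\le CH^3$. Interpolation gives
\begin{align*}
\|S_1\|_{6/5,x}^2&\le\|S_1\|_{1,x}^{1/3}\|S_1\|_{5/4,x}^{5/3}\le CW_*^{1/3}\av{1+p},\\
\|S_2\|_{6/5,x}^2&\le\|S_2\|_{1,x}^{4/3}\|S_2\|_{2,x}^{2/3}\le CW_*^{4/3}\|H\|_{6,x}^2\le CW_*^{4/3}d^2\av\fd .
\end{align*}
Under (H2) we use instead
\[
\|S\|_{6/5,x}^2\le\|S\|_{1,x}^{2/3}\|S\|_{4/3,x}^{4/3}\le CW_*^{2/3}\av{1+p}.
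\]
With $\lambda=1$ in the first case and $\lambda=1/2$ in the second, we get
\[
Y^2\le C_\epsilon\big(d^{-1/3}\av{1+p}+d^{2/3}\av\fd\big).
\]
On $\{d\le Lh\}$ we have $d^{-1/3}\le(1+L)\omega(d)$. The first claim follows from \eqref{schur}, Lemma \ref{l-p} and \eqref{hardy}, because $h^{2/3}K=K^{1/3}$.

For the second claim, note that $\iint_{\{d\ge h/2\}}d^{-2}\le CK$. On the rest of $A$ we have $W_*\ge\frac12d^{-\lambda}$. Since $\alpha\ge1$, \eqref{c2} gives $S\le C(1+\rho^\lambda+H^6)$, and so
\[
W_*\le C\big(\av{1+p}^{3\lambda/5}+\|H\|_{6,x}^6\big).
\]
Thus either $\av{1+p}\ge cd^{-5/3}$ or $\|H\|_{6,x}\ge c$. In both cases $d^{-2}\le C(\omega(d)\av{1+p}+\av\fd)$, and we conclude as before.
\end{proof}

\step{Step 5. The commutator.} Put $\fG=(\fg^2+\av{\fg^2})^{1/2}$. By \eqref{fg2} and \eqref{schur},
\begin{equation}\label{fG}
\iint_{\{d\le Lh\}}\fG^2\le C(K+LhK^{2.51})\le C_\epsilon K^{1.51}.
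\end{equation}
For a function $f(x,y)$, write $\mathcal D_\vv f=\vv(y)\cdot\nabla_yf+\Div_x(\vv(x)f)$.

\begin{lemma}\label{l-c}
The function $\mathcal R(x)=\int_\Omega W(y)\,\mathcal D_\vv k\,dy$ satisfies, for a.a. $t$,
\[
|\mathcal R|+(S|\vv|)_*\le C\|S\|_{6/5,x}\,\fG,\qquad\int_\Omega\mathcal R\,dx=0 .
\]
\end{lemma}

\begin{proof}
Let $k_0=d(x)^{-3}r^{60}$. Differentiating $\log k_0$, we find
\begin{equation}\label{k0}
|\mathcal D_\vv k_0|\le Ck_0\Big[|\nabla\vv(x)|+\frac{|\vv\cdot\nabla d|}d(x)+\frac{|\vv\cdot\nabla d|}d(y)+\frac{|\vv(x)-\vv(y)|}R\Big].
\end{equation}
Apply this with $\vv$ replaced by the $C^1$ fields $\btau_i=|\nabla d|^2\mathbf e_i-\partial_id\,\nabla d$, for which $\btau_i\cdot\nabla d=0$. It gives $|\btau_i\cdot\nabla N|=|\int\mathcal D_{\btau_i}k_0\,dx|\le C$. So the tangential part of $\nabla N$ is bounded, and $|\vv\cdot\nabla N|\le C(|\vv|+|\vv\cdot\nabla d|/d)$. Consequently
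\[
|\mathcal D_\vv k|\le Ck_0\Big[\fg(x)+|\vv(y)|+\frac{|\vv\cdot\nabla d|}d(y)+\frac{|\vv(y)-\vv(x)|}{d(x)}\Big].
\]
Each of the three functions $f=\vv$, $f=\vv\cdot\nabla d/d$ and $f=(\vv-\vv(x))/d(x)$ of the variable $y$ satisfies, by \eqref{fg1} and \eqref{r1},
\[
|\nabla f|+\frac{|f|}{d(y)}\le\frac{C(\fg(x)+\fg(y))}{r\,d(x)}.
\]
Hence $\|f\|_{6,x}\le C\fG(x)$ by \eqref{sob}, and H\"older's inequality proves the bound. It also shows that $W\mathcal D_\vv k$ is integrable in $(x,y)$. Finally, $\int\mathcal D_\vv k\,dx=0$ by \eqref{k1} and because $k$ vanishes for $x\in\partial\Omega$.
\end{proof}

\step{Step 6. Renormalization.} The function $k(x,\cdot)$ is nonnegative and vanishes on $\partial\Omega$ together with its gradient. Using it in \eqref{ent}, we get for every $x$
\begin{equation}\label{ode}
\partial_tW_*\ge\mathcal Q_*+\mathcal T+\mathcal C\quad\text{in }\mathcal D'(0,T),\qquad\mathcal T=\int_\Omega W\vv\cdot\nabla_yk\,dy,\quad\mathcal C=\int_\Omega m\F\cdot\nabla_yk\,dy .
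\end{equation}
Define
\[
G(\zeta,d)=\int_0^\zeta\gamma\Big(d^\lambda\zeta'+\frac dh\Big)d\zeta' .
\]
This function is $C^1$ and nondecreasing in $\zeta$. It satisfies $0\le G\le\zeta$ and $G_\zeta(W_*,d)=\gamma(z)$. Since $0\le z\gamma'(z)\le\mathbf 1_{\{z\le L\}}$,
\begin{equation}\label{G}
|\zeta G_\zeta-G|+|d\,G_d|\le2\min\{\zeta,Ld^{-\lambda}\}\,\mathbf 1_{\{d\le Lh\}}.
\end{equation}
By \eqref{ode}, $W_*(\cdot,x)$ is the sum of a nondecreasing function and a primitive of $\mathcal Q_*+\mathcal T+\mathcal C$. The chain rule for $G(W_*,d)$, integration in $x$, and \eqref{el1} give
\begin{equation}\label{chain}
\iint\gamma(z)(\mathcal Q_*+\mathcal T+\mathcal C)\le\esssup_{(0,\tau)}\int_\Omega W_*\le CK^{3/4}.
\end{equation}
The integrals defining $\iint\gamma(z)\mathcal T$ and $\iint\gamma(z)\mathcal C$ converge absolutely. For the first, use $1/d\le C_h(1+W_*^2)$ on $A$, together with $S\in L^6$ and $\vv\in L^2$. For the second, use $|\F|/d\le C(\fd+d^{-2})$ and Lemma \ref{l-s}. By \eqref{k1} and \eqref{chain},
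\begin{equation}\label{split}
\iint\mathcal Q=\iint\mathcal Q_*\le CK^{3/4}+\iint\chi\mathcal Q_*-\iint\gamma(z)\mathcal T-\iint\gamma(z)\mathcal C .
\end{equation}
To estimate the three integrals, set
\[
I=\iint_{\{d\le Lh\}}Y\fG\le C_\epsilon K^{\frac5{21}+\frac{1.51}2}\le C_\epsilon K^{0.994},
\]
where we used Lemma \ref{l-s} and \eqref{fG}.

\smallskip\noindent(i) {\em The remaining source.} By Lemma \ref{l-c}, \eqref{hardy} and \eqref{r1},
\[
\iint\chi|\mathcal Q_*|\le CI+C\iint_{\{d\le Lh\}}\big(d\av\fd+\av\fd^{1/2}\big)\le CI+C_\epsilon .
\]

\noindent(ii) {\em Transport.} We have $\mathcal T=\mathcal R-\Div(\vv W_*)$ and, with $G=G(W_*,d)$,
\[
\gamma(z)\Div(\vv W_*)=\Div(\vv G)+(W_*G_\zeta-G)\Div\vv-G_d\,\vv\cdot\nabla d .
\]
The integral of $\Div(\vv G)$ vanishes, because $|\vv|G/d\le C_h|\vv|(1+W_*^3)$ is integrable. Also $-\int\gamma(z)\mathcal R=\int\chi\mathcal R$ by Lemma \ref{l-c}. Using \eqref{G} and \eqref{fg1}, we obtain
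\[
\Big|\iint\gamma(z)\mathcal T\Big|\le CI .
\]

\noindent(iii) {\em Conduction.} By \eqref{k1}, $\int\nabla_yk\,dx=0$. We may therefore replace $\gamma(z(x))$ by $\gamma(z(x))-\gamma(z(y))$ in the integral. Then \eqref{slow}, \eqref{r1} and Lemma \ref{l-s} give
\begin{align*}
\Big|\iint\gamma(z)\mathcal C\Big|&\le C\epsilon\int_0^\tau\!\!\int_\Omega\!\int_\Omega\big(\fd(y)+d(y)^{-2}\big)\frac{r^{59}}{d(x)^3}\big(\mathbf 1_A(x)+\mathbf 1_A(y)\big)\,dx\,dy\,dt\\
&\le C\epsilon\Big(\iint\fd+\iint_Ad^{-2}\Big)\le C\epsilon K .
\end{align*}
Here $C$ does not depend on $\epsilon$.

\smallskip
Inserting these bounds in \eqref{split}, we find $\iint\mathcal Q\le C\epsilon K+C_\epsilon K^{0.994}$. Young's inequality gives \eqref{goal}, and Proposition \ref{p-main} is proved.\qed

\section{Passing to the limit}\label{s-lim}

We take three successive limits:
\begin{center}
(I) $n\to\infty$,\qquad(II) $\ve\to0$,\qquad(III) $\delta\to0$.
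\end{center}
In each of them $K(T)$ is bounded, by \eqref{gK} in (I) and (II) and by Proposition \ref{p-main} in (III). We treat them together. The index $j$ labels the sequence, we pass to subsequences freely, and a bar denotes a weak limit. The arguments follow \cite[Chapter 3]{FN}. We check that they need only $\alpha>4/3$.

\subsection{Weak limits}

By Lemma \ref{l-korn} and the boundary condition, $\uu_j$, $\log\theta_j$ and $\theta_j^{\alpha/2}$ are bounded in $L^2W^{1,2}$. Moreover $\kappa_\delta(\theta_j)$ is bounded in $L^1L^3$. Since $\int\kappa_\delta\theta^{8/3}\le\|\kappa_\delta\|_3\|\theta\|_4^{8/3}$,
\begin{equation}\label{th}
\int_{Q_T}\kappa_\delta(\theta_j)\,\theta_j^{8/3}\le C .
\end{equation}
Here and below the constants may depend on $\delta$ in (I) and (II). Thus $\theta_j$ is bounded in $L^{\alpha+8/3}$, and $\alpha+8/3>4$. Also $\kappa_\delta(\theta_j)$ and $\qq_j/\theta_j$ are bounded in some $L^q$ with $q>1$. H\"older's inequality gives the further bounds
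\begin{gather*}
\rho\uu\in L^\infty L^{5/4},\qquad\rho\uu\otimes\uu\in L^2L^{30/29},\qquad\Ss\in L^2L^{4/3},\\
\rho s\in L^\infty L^{4/3},\qquad\rho s\uu\in L^2L^{12/11},\qquad\rho\nabla\Psi\in L^\infty L^{15/13}.
\end{gather*}
In (I) and (II), the extra entropy flux $\ve s_M\nabla\rho$ is $O(\sqrt\ve)$ in $L^{4/3}$ by \eqref{gK}. By \eqref{gR}, the identity \eqref{gb} implies \eqref{w4} up to an error $O(\ve)$. Both errors keep their size in (I) and disappear in (II).

Let $\rho$ and $\uu$ be the weak limits. Lemma \ref{l-prod}, applied on cylinders compactly contained in $Q_T$, gives
\[
\ov{\rho\uu}=\rho\uu,\qquad\ov{\rho\uu\otimes\uu}=\rho\uu\otimes\uu .
\]
In (I) the time regularity of the momentum takes a slightly different form. Each function $t\mapsto\int\rho_j\uu_j\cdot\mathbf b_i$ is bounded in $BV(0,T)$. So the pulled-back momenta converge weakly in $L^{5/4}$ for a.a. $t$, hence strongly in $L^2W^{-1,2}$, with the same conclusion.

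\subsection{Pointwise convergence of the temperature}

The entropy flux is bounded in $L^1$, so the nonnegative measures $\partial_t(\rho_js_j)+\Div(\text{flux})$ are locally bounded. If $b\in C^2[0,\infty)$ is constant for large arguments, then $\partial_tb(\rho_j)$ is locally bounded in $L^1W^{-3,2}$. This follows from the continuity equation and, when $\ve>0$, from \eqref{gK}. Let $\phi$ be a Lipschitz function which is constant for large arguments. Then $\phi(\theta_j)$ is bounded in $L^2W^{1,2}$, and Lemma \ref{l-prod} gives
\[
\ov{b(\rho)\phi(\theta)}=\ov{b(\rho)}\;\ov{\phi(\theta)},\qquad\ov{\rho s\,\phi(\theta)}=\ov{\rho s}\;\ov{\phi(\theta)}.
\]
The first identity says that the Young measure of $(\rho_j,\theta_j)$ is a product $\mathcal V_1\otimes\mathcal V_2$. The bound on $\log\theta_j$ excludes mass at $\theta=0$. Take $\phi=\min\{\cdot,k\}$ in the second identity. Since $s_M$ is increasing in $\theta$,
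\[
\iint(\theta^3-\theta'^3)\big(\phi(\theta)-\phi(\theta')\big)\,d\mathcal V_2(\theta)\,d\mathcal V_2(\theta')\le0\qquad\text{for every }k .
\]
Hence $\mathcal V_2$ is a Dirac mass. By \eqref{th}, $\theta_j\to\theta$ a.e. and in $L^4(Q_T)$, and $\theta>0$ a.e.

\subsection{Pointwise convergence of the density}

\noindent$\bullet$ {\bf Limit (I).} By \eqref{gK}, $\rho_j^{\beta/2}$ is bounded in $L^2W^{1,2}\cap L^\infty L^2$. The Aubin-Lions lemma, applied in the reference domain, gives $\rho_j\to\rho$ in $L^q$ for $q<5\beta/3$. The identity
\[
\int_{\Omega_\tau}\rho^2+2\ve\int_{Q_\tau}|\nabla\rho|^2=\int_{\Omega_0}\rho_{0,\delta}^2-\int_{Q_\tau}\rho^2\Div\uu
\]
holds for each $j$ and for the limit. So $\nabla\rho_j\to\nabla\rho$ in $L^2$, and we can pass to the limit in the term $\ve(\nabla\rho\cdot\nabla)\uu$. By density, the limit satisfies the weak form of \eqref{g2} for all admissible test fields.

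\step{The pressure and the effective viscous flux in (II) and (III).} Lemma \ref{l-flux} bounds $p_\delta\rho_j^\upsilon$ in $L^1_{\rm loc}(Q_T)$ for some $\upsilon>0$. Lemma \ref{l-p} bounds $p_\delta d^{-1/3}$ in $L^1(Q_T)$. That lemma applies in (II) too: its proof uses only the momentum equation and \eqref{hardy}, and the additional term $\ve(\nabla\rho\cdot\nabla)\uu$ tends to zero in $L^1$. Together with \eqref{th}, these bounds show that $p_\delta$, $\rho e$ and $\Pi_\delta$ are equi-integrable on $Q_T$. In (III) they also give $\delta\rho_j^\beta\to0$ in $L^1$.

Let $T_k(z)=k\,T_1(z/k)$, where $T_1$ is smooth, concave and nondecreasing, with $T_1(z)=z$ for $z\le1$ and $T_1(z)=2$ for $z\ge3$. Take $b(\rho)=\rho$ in (II) and $b=T_k$ in (III). The fields $\mathbf a_j$ of Lemma \ref{l-flux} converge strongly and have symmetric gradients. Therefore
\[
\nabla\uu_j:\nabla\mathbf a_j-\Div\uu_j\Div\mathbf a_j=\Div\big((\mathbf a_j\cdot\nabla)\uu_j-\mathbf a_j\Div\uu_j\big)
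\]
converges weakly to the same expression formed with the limits. Since $\mu(\theta_j)$ and $\eta(\theta_j)$ converge strongly in $L^4$, Lemma \ref{l-flux} yields
\begin{equation}\label{evf}
\ov{p_\delta\,b(\rho)}-\ov{p_\delta}\;\ov{b(\rho)}=\Big(\frac43\mu(\theta)+\eta(\theta)\Big)\Big(\ov{b(\rho)\Div\uu}-\ov{b(\rho)}\Div\uu\Big).
\end{equation}
The left-hand side is nonnegative, because the pressure is increasing in $\rho$ and $\theta_j$ converges a.e.

We extend the densities by zero and the velocities boundedly in $L^2W^{1,2}(\R^3)$. As \eqref{w1} allows test functions up to the boundary, the limit continuity equation holds in all of $\R^3$. Extending the densities by their initial values and the velocities by zero for $t<0$ takes account of the initial condition.

\step{Limit (II).} Here $\rho\in L^2$, so the limit is a renormalized solution \cite{DL}. The diffusion in \eqref{g1} decreases $\int\rho\log\rho$. Hence, by \eqref{evf},
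\[
\int_{\Omega_\tau}\big(\ov{\rho\log\rho}-\rho\log\rho\big)\le\int_{Q_\tau}\big(\rho\Div\uu-\ov{\rho\Div\uu}\big)\le0 .
\]
By strict convexity, $\rho_j\to\rho$ a.e.

\step{Limit (III).} Put $O_k=\limsup_j\|T_k(\rho_j)-T_k(\rho)\|_{L^{32/15}(Q_T)}$. We use the inequality
\[
|T_k(y)-T_k(z)|^{8/3}\le(y^{5/3}-z^{5/3})(T_k(y)-T_k(z)),
\]
the convexity of $z^{5/3}$ and the concavity of $T_k$. With \eqref{c3} and \eqref{evf}, they give
\[
\ov{|T_k(\rho_j)-T_k(\rho)|^{8/3}}\le C(1+\theta)\Big(\ov{T_k(\rho)\Div\uu}-\ov{T_k(\rho)}\Div\uu\Big)+C\theta^{5/2}\,\ov{\big|T_k(\rho_j)-\ov{T_k(\rho)}\big|}.
\]
Divide by $1+\theta$ and integrate over $Q_T$. Since $\Div\uu_j$ and $\theta^{3/2}$ are bounded in $L^2$, the right-hand side is at most $CO_k$. As $\|f\|_{32/15}^{8/3}\le\|1+\theta\|_4\int|f|^{8/3}/(1+\theta)$, we get $O_k^{8/3}\le CO_k$. So $O_k$ is bounded independently of $k$, and the limit is renormalized by Lemma \ref{l-osc}. With $L_k(z)=z\int_1^zT_k(y)y^{-2}dy$, the renormalized equations and \eqref{evf} give
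\[
\int_{\Omega_\tau}\big(\ov{L_k(\rho)}-L_k(\rho)\big)\le\int_{Q_\tau}\big(T_k(\rho)-\ov{T_k(\rho)}\big)\Div\uu .
\]
As $k\to\infty$, $T_k(\rho)-\ov{T_k(\rho)}$ tends to zero in $L^1$ and stays bounded in $L^{32/15}$. Hence it tends to zero in $L^2$. We conclude that $\ov{\rho\log\rho}=\rho\log\rho$, so $\rho_j\to\rho$ a.e.

\subsection{Conclusion of the proof}

In each limit, $\rho_j$ and $\theta_j$ converge a.e. By Vitali's theorem, $p_\delta$, $\rho e$, $\Pi_\delta$ and $\rho s$ converge in $L^1(Q_T)$. Since $\rho_j\to\rho$ in $L^2L^{3/2}$, the gradients $\nabla\Psi_j$ converge in $L^2L^3$. This identifies the limits of $\rho\nabla\Psi$ and $\mathbb G$. The quantities $\Ss$ and $\rho s\uu$ are products of a strongly and a weakly convergent sequence, so they converge weakly to the expected limits.

By \eqref{th}, $\sqrt{\kappa_\delta(\theta_j)}$ converges strongly in $L^2$, and in (III) its limit is $\sqrt{\kappa(\theta)}$. The sequence $\sqrt{\kappa_\delta(\theta_j)}\,\nabla\log\theta_j$ is bounded in $L^2$, and its weak limit is the product of the limits. Hence $\qq_j/\theta_j$ converges weakly to $\qq/\theta$. Similarly, $\sigma_j$ is a sum of squares of sequences which converge weakly in $L^2$ to the corresponding terms of $\sigma$; Egorov's theorem identifies the limits. Thus $\int\varphi\sigma$ is lower semicontinuous for continuous $\varphi\ge0$.

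The boundary conditions are preserved by weak convergence in $L^2W^{1,2}$. In (III) the force $\delta\ww_j$ tends to zero, and the initial data converge together with their energy and entropy. Therefore \eqref{w1}--\eqref{w4} pass to the limit. Limits (I) and (II) prove Theorem \ref{t-delta}, and limit (III) proves Theorem \ref{main}.\qed

\appendix
\section{Some auxiliary lemmas}

The constant in the usual Korn-Poincar\'e inequality with a density weight depends on a norm of the density, which is not yet controlled in Section \ref{s-unif}. The first lemma makes this dependence explicit.

\begin{lemma}[Korn inequality with a density]\label{l-korn}
Let $\rho\ge0$ on $\Omega_t$, with $\int\rho=M$ and $1+\int(\rho|\uu|^2+\rho^{5/3})\le E$. Put $\mathcal E=\|\nabla\uu+\nabla^\top\uu\|_2^2$. Then $\uu=\uu'+\bxi$, where $\bxi=\bxi_0+\bxi_1\times x$ is a rigid motion and, uniformly in $t\in[0,T]$,
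\[
\|\uu'\|_{W^{1,2}}^2\le C\mathcal E,\qquad|\bxi_0|^2+|\bxi_1|^2\le CE^{1.51}(\mathcal E+E).
\]
\end{lemma}

\begin{proof}
Let $\bxi$ be the $L^2$ projection of $\uu$ on the rigid motions. The first bound is Korn's inequality. Put $\Xi=|\bxi_0|+|\bxi_1|$. There is a line $\ell$ such that $|\bxi(x)|\ge c\,\Xi\dist(x,\ell)$ on $\Omega_t$. If $|\bxi_0|\ge2|\bxi_1|\sup_{\Omega_t}|x|$, any line through the origin will do. Otherwise take the axis of $\bxi$.

The set $U=\{|\uu|^2\le2E/M\}$ carries mass at least $M/2$. By H\"older's inequality, $|U|\ge cE^{-3/2}$. At least half of $U$ lies in $U'=\{x\in\Omega_t:\dist(x,\ell)\ge cE^{-3/4}\}$, for a suitable $c$. Therefore, for every $2<q<\infty$,
\[
\Xi^2E^{-3/2}\le C\int_{U'}\frac{|\uu'|^2+E}{\dist(x,\ell)^2}\le C_qE^{3/q}\big(\|\uu'\|_{W^{1,2}}^2+E\big).
\]
In the last step we extended $\uu'$ to $\R^3$ and used H\"older's inequality and the embedding $W^{1,2}\subset L^q$ on each plane orthogonal to $\ell$. Take $q=300$.
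\end{proof}

The remaining lemmas are known. In the next two, $I\times B$ is the product of a bounded interval and a ball.

\begin{lemma}[Weak continuity of products]\label{l-prod}
Let $f_j$ be bounded in $L^\infty(I;L^{5/4}(B))$, and let $\partial_tf_j$ be bounded as measures on $I$ with values in $W^{-3,2}(B)$. Let $g_j$ be bounded in $L^2(I;W^{1,2}(B))$. Then $\ov{fg}=\ov f\,\ov g$.
\end{lemma}

Indeed, $L^{5/4}$ is compactly embedded in $W^{-1,2}$, so $f_j$ is precompact in $L^2(I;W^{-1,2}(B))$ by the Aubin-Lions-Simon theorem. Compare \cite[Lemma 5.1]{Lions}.

\begin{lemma}[Local pressure estimate and effective flux]\label{l-flux}
Suppose that $\rho_j\ge0$, $p_j\ge0$ and, in $I\times B$,
\begin{gather*}
\partial_t\rho_j+\Div(\rho_j\uu_j)=\ve_j\Delta\rho_j,\\
\partial_t(\rho_j\uu_j)+\Div(\rho_j\uu_j\otimes\uu_j)+\ve_j(\nabla\rho_j\cdot\nabla)\uu_j+\nabla p_j=\Div\Ss_j+\mathbf f_j .
\end{gather*}
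Let $\rho_j|\uu_j|^2$ and $p_j$ be bounded in $L^\infty L^1$, $\uu_j$ in $L^2W^{1,2}$, $\Ss_j$ in $L^2L^{4/3}$, and $\mathbf f_j$ in some $L^q$ with $q>1$. Assume one of the following.
\begin{itemize}
\item[(a)] $\ve_j\to0$, $\rho_j$ is bounded in $L^\infty L^\beta$ with $\beta\ge18$, and $\sqrt{\ve_j}\nabla\rho_j$ is bounded in $L^2$. Put $b(\rho)=\rho$ and $\upsilon=1$.
\item[(b)] $\ve_j=0$, and $\rho_j$ is a renormalized solution bounded in $L^\infty L^{5/3}$. Put $b=T_k$ and $\upsilon=1/20$.
\end{itemize}
Then $p_j\rho_j^\upsilon$ is bounded in $L^1_{\rm loc}$. Suppose also that $p_j$ is locally equi-integrable. Let $\zeta\in C_c^\infty(B)$ and $\mathbf a_j=\nabla\Delta^{-1}(\zeta b(\rho_j))$. Along a subsequence, $\mathbf a_j$ converges locally uniformly to a limit $\mathbf a$, and
\[
\zeta\big(\ov{p\,b(\rho)}-\ov p\;\ov{b(\rho)}\big)=\ov{\Ss:\nabla\mathbf a}-\ov\Ss:\nabla\mathbf a\quad\text{in }\mathcal D'(I\times B).
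\]
\end{lemma}

This is the part of the argument of Lions and Feireisl which does not involve the constitutive relations. It is obtained by testing the momentum equation with cut-offs of $\nabla\Delta^{-1}(\zeta\rho_j^\upsilon)$ and of $\mathbf a_j$. See \cite[Sections 2.2.5, 3.6.3, 3.6.5 and 3.7.4]{FN}.

\begin{lemma}[Oscillation defect measure, {\cite[Lemma 3.8]{FN}}]\label{l-osc}
Let $(\rho_j,\uu_j)$ be renormalized solutions of \eqref{e1} in an open set of space-time. Assume that $\rho_j\rightharpoonup\rho$ in $L^1$, and that $\uu_j\rightharpoonup\uu$ and $\nabla\uu_j\rightharpoonup\nabla\uu$ in $L^2$. If
\[
\sup_{k\ge1}\limsup_{j\to\infty}\|T_k(\rho_j)-T_k(\rho)\|_{L^q}<\infty\quad\text{for some }q>2,
\]
then $(\rho,\uu)$ is a renormalized solution.
\end{lemma}

\end{document}
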